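\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}

\begin{document}
\title{The Maximum Load of $(k,d)$-Choice for Any Number of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each round of Park's $(k,d)$-choice process, $k$ balls go to the least loaded of $d>k$ bins sampled from $n$. Let $D=d/(d-k)$. For $n$ balls and $D\to\infty$, the maximum load was known up to an error $o(\ln D/\ln\ln D)$. For $m>n$ balls and $d<2k$, the problem was open. We determine the maximum load up to an additive constant for every $m\ge n$ when $D\le\sqrt n/\ln^7n$, and for all $k<d\le n$ when $n\le m\le 2n$. In the first range, for $m\ge4nD^2\ln D$, it equals
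$$\frac mn+\frac{d}{2(d-k)}+\frac{\ln\ln n}{\ln(d-k+1)}+O(1).$$
The threshold $\sqrt n$ is optimal up to logarithmic factors. Beyond it, we determine the gap between the maximum and average load up to a factor $1+o(1)$, for every $m\ge n$.
\end{abstract}

\section{Introduction}
When $n$ balls are thrown at random into $n$ bins, the fullest bin holds about $\ln n/\ln\ln n$ balls \cite{RS}. Azar et al.\ \cite{ABKU} showed that giving each ball the best of $d\ge2$ random bins lowers this to $\ln\ln n/\ln d+O(1)$. Berenbrink et al.\ \cite{BCSV} proved that the same expression gives the \emph{gap} between the maximum and average load for arbitrarily many balls.

Park \cite{Park} introduced the $(k,d)$-choice process, in which $k$ balls share $d$ samples. Write $D=d/(d-k)$, denoted $d_k$ in \cite{Park}. The main theorem there states that, for $n$ balls, the maximum load is $\frac{\ln\ln n}{\ln(d-k+1)}+O(1)$ if $D$ is bounded, and
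$$\frac{\ln\ln n}{\ln(d-k+1)}+(1+o(1))\frac{\ln D}{\ln\ln D}$$
if $D\to\infty$. For $m>n$ balls and $d\ge2k$, Park places the gap between $\frac{\ln\ln n}{\ln(d-k+1)}-O(1)$ and $\frac{\ln\ln n}{\ln\lfloor d/k\rfloor}+O(1)$. The case $d<2k$ is left open. We know of no later improvement of these bounds.

We give one formula for all $k$, $d$ and $m\ge n$. Almost all bins behave like random walks under a moving ceiling, whose position is given by a deterministic recursion. A doubly exponential tail lies above the ceiling.

Several tools come from earlier work. Majorization and layered induction go back to \cite{ABKU}. Lemma~\ref{l:cosh} adapts the potential function of Peres, Talwar and Wieder \cite{PTW}, which Los and Sauerwald \cite{LS} extended to batches; by itself it gives a gap of $O(D\ln n)$. Restarting the process from such a crude bound is an idea of Talwar and Wieder \cite{TW}. Shared samples have also been studied in queueing systems \cite{YSK,MBLW}. Our recursion is a discrete relative of the free boundary problems for the Atlas model \cite{CDSS,AB}, and comparing integrated tails with barriers is standard for particle systems with a free boundary \cite{CDGP}. The main work here is to make such a comparison accurate to a constant number of balls, at all times.

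Section~\ref{s:model} fixes the notation and Section~\ref{s:prop} collects properties of the process and the ceiling. Sections~\ref{s:up} and~\ref{s:lo} prove the upper and lower bounds. The lemmas are proved in Section~\ref{s:lem}, and Section~\ref{s:con} lists what remains open.

\subsection{Main Results}
The \emph{height} of a ball is the load of its bin just after it is placed. We use Park's description of the process by heights.
\begin{framed}
\noindent{\bf The $(k,d)$-choice process.} In each round, throw $d$ balls one after another into independent uniformly random bins. Then withdraw the $d-k$ highest of these balls.
\end{framed}
Throughout, $1\le k<d\le n$, and $m\ge n$ is a multiple of $k$. Let $M$ be the maximum load after $r=m/k$ rounds, starting from empty bins. Put
$$s=d-k,\qquad D=\frac ds,\qquad t=\frac mn,\qquad \Lambda(\gamma)=\log_{s+1}\Big(2+\frac{\ln(n/D)}{\ln2\gamma}\Big).$$
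With $Y\sim\mathrm{Bin}(d,1/n)$ and $x_+=\max(x,0)$, define for $j\in\mathbb Z$
\begin{equation}\label{e:V}
V_j(0)=n(-j)_+,\qquad V_j(u+1)=\big(\E V_{j-Y}(u)-s\big)_+ .
\end{equation}
The \emph{ceiling} after $u$ rounds is $b_u=\min\{j:V_j(u)=0\}$, and $b=b_r$. All implied constants are absolute.

\begin{theorem}\label{t:1}
For all $k,d,m$, with probability $1-O(n^{-1/4})$,
$$M=b+\Lambda(b/t)+O\Big(1+\frac{D\ln^7n}{\sqrt n}\Big).$$
\end{theorem}

\begin{corollary}\label{c:1}
Suppose that $D=O(1)$, or that $D\le\sqrt n/\ln^7n$ and $m\ge4nD^2\ln D$. With probability $1-O(n^{-1/4})$,
$$M=\frac mn+\frac{d}{2(d-k)}+\frac{\ln\ln n}{\ln(d-k+1)}+O(1).$$
\end{corollary}

In the setting of Park's main theorem, no restriction on $D$ is needed.

\begin{theorem}\label{t:2}
Let $n\le m\le2n$, and let $j_*$ be the least $j\ge1$ with $j!\ge Dt^j$. For all $k,d$, with probability $1-o(1)$,
$$M=j_*+\Lambda(j_*)+O(1).$$
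\end{theorem}

The next theorem gives the leading term of the gap for all remaining parameters.

\begin{theorem}\label{t:3}
If $D\to\infty$, then $M=t+(1+o(1))(b-t)+\Lambda(b/t)$ with probability $1-o(1)$. Moreover,
$$b-t=\begin{cases}(1+o(1))\,x_*&\text{if }t=o(D^2),\\ \Theta(D)&\text{if }t=\Theta(D^2),\\ (1+o(1))\,D/2&\text{if }t/D^2\to\infty,\end{cases}$$
where $x_*>0$ solves $(t+x)\ln(1+x/t)-x=\ln(D/\sqrt t)$.
\end{theorem}

One might hope that Theorem~\ref{t:1} holds with error $O(1)$ for all parameters, perhaps with a better formula. This is false.

\begin{theorem}\label{t:4}
Let $n$ be large, $D\ge\sqrt n\ln^{10}n$ and $w=\lfloor D/(\sqrt n\ln^3n)\rfloor$.
\begin{enumerate}[(i)]
\item For every $m\ge4nD^2\ln D$, we have $\Pr(M\ge b+100w)=\Omega(\ln^{-4}n)$.
\item For infinitely many $m$, every real $x$ satisfies $\Pr(|M-x|>w)\ge\ln^{-10}n$.
\end{enumerate}
\end{theorem}

\subsection{Applications}
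Suppose a scheduler can afford $1+\beta$ probes per task, where $n^{-1/3}\le\beta\le1/2$. The $(1+\beta)$-choice process then has long-run gap $\Theta(\beta^{-1}\ln n)$ \cite{PTW}. The $(k,d)$-choice process with $d=(1+\beta)k$ has the same message cost. By Corollary~\ref{c:1}, its long-run gap is $1/(2\beta)+O(1)$ as soon as $\beta k\ge\ln n$.

\section{Model, Notations, and Definitions}\label{s:model}
\subsection{The Model and Notations}
We assume that $n$ is large. The letters $c,C$ denote positive absolute constants that may change from line to line.
\begin{itemize}
\item $\eps=1/D$, $N=n/D$ and $h=d/n\le1$. Thus $s=hN$ and $k/n=h(1-\eps)$.
\item $t_u=uk/n$ is the average load after $u$ rounds. Also $\tau=rh$ and $v=h(1-2\eps)$.
\item $X_i(u)$ is the load of bin $i$ after $u$ rounds, and $M(u)=\max_iX_i(u)$. We write $\E_u$ for expectation given the first $u$ rounds.
\item $U_j(u)$ is the number of bins with load at least $j$.
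\item $W_j(u)=\sum_i(X_i(u)-j)_+$ for $j\in\mathbb Z$, so $U_j=W_{j-1}-W_j$. For $j\ge0$ it counts the balls of height above $j$. Its value in round $u+1$ just before the withdrawal is $W_j^+(u)$.
\item $X^\circ,U^\circ,W^\circ$ refer to the process with the same sampled bins and no withdrawals.
\item $S_u$ is a random walk with steps distributed as $Y$, and $Pf_j=\E f_{j-Y}$.
\item $G(x)=1-(1-x/n)^{\lfloor D\rfloor}$ on $[0,n]$, extended by $0$ on the left and $1$ on the right. The function $sG$ is $h$-Lipschitz, and $sG(x)\ge\frac h3\min(x,N)$.
\end{itemize}
We use three elementary estimates, for integers $i,l\ge0$, $\lambda>0$ and $A\ge5$:
\begin{gather}
\Pr(Y=i+l)\le\frac{(2h)^l}{l!}\Pr(Y=i),\label{e:ratio}\\
\phi(\lambda):=\E e^{-\lambda(Y-k/n)}\le e^{-\lambda\eps h+\lambda^2h/2},\label{e:phi}\\
\E e^{(Y-h(1-2/A))/A}\le1+4h/A^2.\label{e:mgf}
\end{gather}
Large constants $C_0,a_0,D_0$ will be chosen in this order. We set
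$$R=\lceil C_0D^2\ln^2n/h\rceil\le n^3,\qquad\omega=\sqrt n\ln^2n,\qquad a=\lceil a_0+\omega\ln n/N\rceil.$$
Here $R$ is a relaxation time, $\omega$ measures the noise, and $a$ is the accuracy with which we locate the ceiling.

\subsection{Definitions}
\begin{definition}
A \emph{profile} consists of numbers $\beta_u$ and integrable random variables $Q_u\ge0$, $0\le u\le R$, for which $F_j(u)=n\E(\beta_u-Q_u-j)_+$ and $e_j(u)=PF_j(u)-F_j(u+1)$ satisfy the following.
\begin{enumerate}[(a)]
\item $\beta_{u+1}\ge\beta_u+v$.
\item $e_j(u)\le s$.
\item If $z=\beta_u-j\ge8$ and $\rho=\Pr(Q_u>z/2)$, then either $\rho\le e^{-z/(64D)}$, or both $\rho\le0.7$ and $e_j(u)\le s(1-\rho^2/16)$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\xi(u)=W(u+1)-\E_uW(u+1)$. Given deterministic weights $\kappa_j(u)\in[0,1]$, the \emph{noise field} is defined by $Z(0)=0$ and
$$Z_j(u+1)=\kappa_j(u+1)\big(PZ_j(u)+\xi_j(u)\big).$$
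The field $Z^+$ is defined in the same way from $\xi^+(u)=W^+(u)-PW(u)$.
\end{definition}

\section{Key Properties of $(k,d)$-choice}\label{s:prop}
\subsection{Properties of the Process}
We may describe a thrown ball by the \emph{rank} of its bin in the current decreasing order of loads. Ranks are independent and uniform on $\{1,\dots,n\}$.
\begin{enumerate}[(P1)]
\item Changing one rank changes each later $W_j$ and $W_j^+$ by at most $1$. The sequence $W_j(u+q)$, $j\in\mathbb Z$, stochastically dominates $W_{j-\lfloor t_q\rfloor}(u)$. Increasing $d$ with $k$ fixed stochastically decreases $W$.
\item $PW_j(u)-s\le\E_uW_j(u+1)\le PW_j(u)-sG(U_j(u))$.
\item If $W_i(u)\le\bar W_i$ for all $i$, then for every integer $l\ge4$,
$$\E_uW_j(u+1)\le P\bar W_j-sG\big((\bar W_j-\bar W_{j+l})/l\big).$$
\item $W_j(u)-W_j(u-1)\le(B_u(U_j(u))-s)_+$, where $B_u(x)$ counts the ranks in round $u$ that are at most $x$.
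\item $W^\circ_j(u)-us\le W_j(u)\le W_j^\circ(u)$, and likewise for $U$. Also $\operatorname{Var}U_j^\circ\le\E U_j^\circ$.
\end{enumerate}
\begin{proof}
A ball of rank $i$ increases $W_j$ exactly when $i\le U_j$. It therefore replaces $W_j$ by $\max\{W_j,\min(W_j+1,W_{j-1}-i+1)\}$. The withdrawal gives
\begin{equation}\label{e:max}
W_j(u+1)=\max\{W_j(u),W_j^+(u)-s\}.
\end{equation}
Both maps are monotone and commute with adding a constant. This proves (P1), once we note that $W_j(q)\ge n(t_q-j)_+$ and that an extra sample raises $W_j^+$ by at most $1$.

For (P2), we have $\E_uW^+=PW$, and the withdrawal subtracts $\min(W_j^+-W_j,s)$. Form $s$ disjoint groups of $\lfloor D\rfloor$ samples. The amount subtracted is at least the number of groups containing a rank at most $U_j(u)$.

For (P3), put $\delta=\bar W_j-W_j$. Since $\Pr(Y=0)\ge1/4$, we have $PW_j\le P\bar W_j-\delta/4$. Also $U_j\ge(W_j-W_{j+l})/l\ge(\bar W_j-\bar W_{j+l}-\delta)/l$. Now use (P2) and the Lipschitz bound on $sG$.

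For (P4), if $W_j$ increases, then every withdrawn ball has height above $j$. The withdrawal then leaves $U_j$ unchanged, so every ball thrown above height $j$ had rank at most $U_j(u)$.

Finally, (P5) holds because $us$ balls have been withdrawn and because the loads $X_i^\circ$ are negatively associated \cite{DR}.
\end{proof}

\begin{lemma}\label{l:cosh}
Let $D\ge2$. There is $\alpha=c\eps$ such that $\Gamma(u)=\sum_i\cosh(\alpha(X_i(u)-t_u))$ satisfies
$$\E_u\Gamma(u+1)-2n\le(1-\alpha\eps h/12)(\Gamma(u)-2n).$$
Hence $\E\Gamma(u)\le2n$, and $\max_i|X_i(u)-t_u|\le K:=CD\ln n$ with probability $1-O(n^{-3})$.
\end{lemma}

\subsection{Properties of the Ceiling}
\begin{lemma}\label{l:b}
\begin{enumerate}[(i)]
\item $t_u\le b_u\le t_u+D/2+1$ and $b_{u+q}\ge b_u+\lfloor t_q\rfloor$.
\item $V_j(u)=n\E(\chi_u-j)_+$ for an integer random variable $\chi_u\le b_u$ with $\Pr(\chi_u<b_u-l)\le e^{-\eps l/16}$ for all integers $l\ge0$.
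\item $V_j(u)\ge n\E(S_u-j)_+-us$. For every $\lambda>0$,
$$b\le1+\lambda^{-1}\big[\tau(e^\lambda-1)+\ln(2+2D(e^\lambda-1))\big].$$
\item $b-b_{r-q}\ge c\sqrt{b/t}\;t_q-1$ for $0\le q\le r$, and $b-b_{r-q}\le2$ for $q=\lfloor r/b\rfloor$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:stop}
Let $D\ge D_0$. There is $g=D/2-O(1)$ with the following property. For $0\le x\le g-1$, put $\kappa_j(u)=\one[j-t_u<g+x]$, $\hat V(0)=V(0)$ and $\hat V_j(u+1)=\kappa_j(u+1)(P\hat V_j(u)-s)$. If $z=j-t_u<g+x$, then
$$\hat V_j(u)/n\ge\big(1-(x+1)^2/g^2\big)ge^{z/g-1}-z-3ge^{-t_u/(2D^2)}.$$
Consequently $b_u\ge t_u+D/2-C-CDe^{-t_u/(4D^2)}$.
\end{lemma}

Under the hypotheses of Corollary~\ref{c:1}, these lemmas give $b=t+D/2+O(1)$ and $b/t=O(1)$. The corollary therefore follows from Theorem~\ref{t:1}. Together with the next lemma, they also give the estimates of $b-t$ in Theorem~\ref{t:3}.

\begin{lemma}\label{l:asym}
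Let $D\to\infty$. If $t=\Omega(D^2)$, then $b-t=\Theta(D)$. If $t=o(D^2)$, let $\ell=\ln(D/\sqrt\tau)$, let $\bar x>0$ solve $(\tau+x)\ln(1+x/\tau)-x=\ell$, and let $\lambda=\ln(1+\bar x/\tau)$. Then $b-t\sim\bar x\sim x_*$, $\tau-t=o(\sqrt\tau)$,
$$\sqrt{2\tau\ell}\le\bar x\le C(\sqrt{\tau\ell}+\ell),\qquad\lambda\bar x\ge\ell,$$
and for each fixed $\delta\in(0,1/2)$,
\begin{equation}\label{e:tail}
n\Pr\big(S_r\ge\tau+(1-\delta)\bar x\big)\ge ce^{\delta\ell/2}N\sqrt\tau .
\end{equation}
\end{lemma}

\section{Upper Bound Analysis}\label{s:up}
We first show that few balls lie above the ceiling, and then bound how high they reach.

\subsection{Upper Bound on the Number of Balls above the Ceiling}
Put $\cL\psi(y)=\E\psi(y+Y)-\psi(y+v)$. Let $\varphi_{A,\mu}$ vanish at $-\infty$ and have derivative $e^{y/A}$ for $y\le0$ and $e^{-\mu y}$ for $y\ge0$.

\begin{lemma}\label{l:bar}
Let $5\le A\le D$. If $\psi'(y)e^{-y/A}$ is positive and nonincreasing, then $\cL\psi\le5h\psi'/A$. If $C\eps\le\mu\le1$ and $y\ge0$, then $\cL\varphi_{A',\mu}(y)\le-c\mu he^{-\mu y}$ for every $A'>0$.
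\end{lemma}

\begin{lemma}\label{l:noise}
Start from any state. Let $5\le A\le D$, let $\beta_{u+1}\ge\beta_u+v$ be deterministic, and suppose $\kappa_j(u)\le1-h/A^2$ for $j>\beta_u$. For $u\le R$ and real $\lambda$,
$$\E e^{\lambda Z_j(u)}\le\exp\big(C\lambda^2(A+(\beta_u-j)_+)^2\,n\ln^2n\big),$$
and the same holds for $Z^+$. If the initial loads differ by at most $n^2$, then with probability $1-O(n^{-3})$ we have $|Z_j(u)|\le\omega(A+(\beta_u-j)_+)$ for all $j$ and all $u\le R$.
\end{lemma}

\begin{lemma}\label{l:esc}
There is $c_0>0$ with the following property. Let $C\le A\le n$, let $\beta_{u+1}\ge\beta_u+h(1-2/A)$ be deterministic, and start from a state with $W_j=0$ for $j\ge\beta_0$. With probability $1-O(n^{-3})$, for every $u\le n^3$: if $W_j(u')\le c_0NA^2$ for all $u'<u$ and $j\ge\beta_{u'}$, then $M(u)\le\beta_u+14A\ln n$.
\end{lemma}

\begin{lemma}\label{l:prof}
Let $D\ge D_0$.
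\begin{enumerate}[(i)]
\item There is a profile with $F=V$ and $b_u\le\beta_u<b_u+1$.
\item For any state whose loads are within $K$ of their average $\bar t$, there is a profile with $F(0)\ge W$ and $\beta_R\le\bar t+t_R+D/2+1$.
\end{enumerate}
\end{lemma}

The next theorem is the main step. The process removes fewer than $s$ balls above level $j$ when $U_j$ is small. We show that this defect and the noise can both be absorbed by adding $O(Na^2)$ to a profile.

\begin{theorem}\label{t:comp}
Let $D\ge D_0$. Take a profile and an initial state with $W(0)\le F(0)$ whose loads differ by at most $n^2$. With probability $1-O(n^{-3})$, for all $u\le R$ and $j\ge\beta_u$,
$$M(u)\le\beta_u+Ca\ln n,\qquad W_j(u)\le CNa^2e^{-c(j-\beta_u)/a}+C\omega a\ln n.$$
\end{theorem}
\begin{proof}
Choose constants $K_1,K_2,a_0,D_0$, each large in terms of the preceding ones. Within this proof $c,C$ do not depend on them. Let $A=K_2a\le D$, $H=14A\ln n$ and
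$$\psi=K_1Na\,\varphi_{A,1/a}+100\omega\,\varphi_{H,1/a}+\omega a.$$
Let $\kappa_j(u)=1-(h/a^2)\one[j>\beta_u+a]$. Write $y=\beta_u+a-j$ and $y'=\beta_{u+1}+a-j\ge y+v$. By Lemma~\ref{l:noise} we may assume that $|Z_j(u)|\le\omega(a+y_+)$ for all $j,u$. We also assume the event of Lemma~\ref{l:esc}. We prove by induction on $u$ that
\begin{equation}\label{e:ind}
W_j(u)\le\bar W_j(u):=F_j(u)+\psi(y)+Z_j(u)+un^{-3}\quad\text{for all }j.
\end{equation}
This holds for $u=0$. Suppose it holds up to $u$. Since $\omega\ln n\le Na$, for $j\ge\beta_u$ we have $\bar W_j(u)\le CK_1NaA\le c_0NA^2$. Hence $M(u+1)\le\beta_{u+1}+H$. This bound and \eqref{e:ind} imply the theorem, so it remains to complete the induction.

If $y'\le-H$, then $W_j(u+1)=0\le\bar W_j(u+1)$, because $\psi\ge\omega a$. Assume $y'>-H$. By (P3), it suffices to find $l\ge4$ such that
\begin{equation}\label{e:goal}
e_j+\cL\psi(y)+\frac{2h\omega}a\one[y'<0]\le sG\Big(\frac{\bar W_j-\bar W_{j+l}}l\Big)+\big[\psi(y')-\psi(y+v)\big]+n^{-3}.
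\end{equation}
The third term on the left bounds $PZ_j(u)+\xi_j(u)-Z_j(u+1)$. All three terms on the right are nonnegative. By (b), $PF_i(u)\le s$ at $i=\lceil\beta_{u+1}\rceil$, and then \eqref{e:ratio} gives $PF_{i+l}(u)\le s2^l/l!$. Thus
\begin{equation}\label{e:e}
e_j\le s\min(1,Ce^{y'-a}).
\end{equation}

{\bf Part A: $y\ge0$.} The indicator vanishes, and Lemma~\ref{l:bar} gives $\cL\psi(y)\le-cK_1se^{-y/a}\le-se^{3-y/a}$. This settles $y\le3a$.

For $y>3a$, let $z=y-a$, $l=\lfloor z/2\rfloor$ and $\rho=\Pr(Q_u>z/2)$. Then $F_j-F_{j+l}\ge ln(1-\rho)$ and $|Z_j|+|Z_{j+l}|\le12\omega l$. So the value of $G$ in \eqref{e:goal} is at least $1-(\rho+\delta)^{\lfloor D\rfloor}$, where $\delta=12\omega/n\le12a/(D\ln n)$. Note that $(3\delta)^{\lfloor D\rfloor}\le n^{-4}$.

Under the first alternative of (c), $\rho\le x^2$ with $x=e^{-z/(128D)}$. We have $x^2+\delta\le\max(x,3\delta)$. Indeed, $x-x^2\ge z/(512D)\ge\delta$ if $x\ge1/2$, and $x-x^2\ge\delta$ if $2\delta\le x<1/2$. Hence $(\rho+\delta)^{\lfloor D\rfloor}\le e^{-y/a}+n^{-4}$. Under the second alternative,
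$$(\rho+\delta)^{\lfloor D\rfloor}\le4\rho^2(0.8)^{\lfloor D\rfloor-2}+n^{-4}\le\rho^2/16+n^{-4}.$$
In both cases \eqref{e:goal} follows.

{\bf Part B: $y<0$ and $y'\le y+2$.} Here $y>-H-2$, so
$$K_1Nae^{y/A}+30\omega\le\psi'(y)\le2K_1Na.$$
Take $l=a$. The argument of $G$ is at least $(1-1/e)\psi'(y)-2\omega\ge\psi'(y)/2$. So the right side of \eqref{e:goal} is at least $\frac h6\min(\psi'(y),N)$. By \eqref{e:e} and Lemma~\ref{l:bar}, the terms on the left are at most $ChNe^{y-a}$, $5h\psi'(y)/A$ and $2h\omega/a$. Each is at most $\frac h{18}\min(\psi'(y),N)$.

{\bf Part C: $y<0$ and $y'>y+2$.} Let $y^*=\min(y',0)$. The interval $[y+v,y']$ contains the unit interval ending at $\min(y',2)$. So the bracket in \eqref{e:goal} is at least $\psi'(y^*)/2$. We have $\psi'(y^*)\ge Nae^{y^*}+30\omega$ and $\psi'(y^*)\ge\psi'(y)$. By \eqref{e:e} and Lemma~\ref{l:bar}, the left side is at most $C\psi'(y^*)/a$.
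\end{proof}

\begin{corollary}\label{c:up}
For all $k,d$ and each $u$, with probability $1-O(n^{-3})$, for all $j\ge b_u+C$,
$$M(u)\le b_u+Ca\ln n,\qquad W_j(u)\le CNa^2e^{-c(j-b_u)/a}+C\omega a\ln n.$$
\end{corollary}
\begin{proof}
Let $D\ge D_0$. For $u\le R$, use Theorem~\ref{t:comp} with Lemma~\ref{l:prof}(i). For $u>R$, apply Lemma~\ref{l:cosh} at round $u-R$ and start the profile of Lemma~\ref{l:prof}(ii) there. By Lemma~\ref{l:stop}, $t_u+D/2\le b_u+C$.

Let $2\le D<D_0$. Lemma~\ref{l:cosh} bounds $M(u)$. Let $u_0=(u-\lceil C\ln n/h\rceil)_+$. With probability $1-O(n^{-3})$ we have $\Gamma(u_0)\le n^4$, and then $\E_{u_0}\Gamma(u)\le3n$. Thus $\E_{u_0}W_j(u)\le Cne^{-c(j-t_u)}$. Only $O(n\ln n)$ ranks are drawn after round $u_0$. By (P1) and McDiarmid's inequality, $W_j(u)$ exceeds its conditional mean by $\omega$ with probability at most $n^{-4}$. Take a union bound over the $O(\ln n)$ relevant $j$.

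For $D<2$, compare with $(k,2k)$-choice by (P1).
\end{proof}

\subsection{Upper Bound on the Maximum Load}
\begin{lemma}\label{l:layup}
There is $\eta>0$ with the following property. Let $\gamma\ge1$, $1\le T\le N^{1/20}$ and $\theta_u=\gamma t_{r-u}$. Let $\mathcal E(j,x)$ be the event that, for all $u\le r$, we have $U_j(u)\le xN(1+\theta_u)^{-2}$, and $U_j(u)=0$ if $\theta_u>T$. Then
$$\Pr\big(\mathcal E(j,\eta)\text{ and }M>j+\Lambda(\gamma)+C\big)=O(N^{-1/2}).$$
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:1}]
If $D>\sqrt n/\ln^6n$, then $a\ln n=O(D\ln^7n/\sqrt n)$ and Corollary~\ref{c:up} suffices. Otherwise $a=O(1)$ and $\omega\ln n\le N/\ln^3n$. Take $\gamma=\sqrt{b/t}$, so that $b-b_u\ge c\theta_u-1$ by Lemma~\ref{l:b}(iv). Take $T=C\ln n$ and $j=b+C$ with $C$ large. Apply Corollary~\ref{c:up} to the $O(n\ln n)$ rounds with $\theta_u\le T$. It gives
$$U_j(u)\le W_{j-1}(u)\le CNe^{-c(j-b)-c\theta_u}+CN/\ln^3n\le\eta N(1+\theta_u)^{-2}.$$
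At the last round with $\theta_u>T$, if there is one, it gives $M(u)<j$. So $\mathcal E(j,\eta)$ holds with probability $1-O(1/n)$. Apply Lemma~\ref{l:layup}, noting that $N\ge\sqrt n$ and $\Lambda(\gamma)=\Lambda(b/t)+O(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:2}]
For bounded $D$, both bounds follow from Theorem~\ref{t:1}. So let $D$, and hence $j_*$, exceed a large constant. For $j=j_*+60$ we have $\E U_j^\circ(r)\le n\tau^j/j!\le CNj_*^{-60}$. By (P5) and the Markov and Chebyshev inequalities, $U_j(r)\le Nj_*^{-30}$ except with probability $C\min(j_*^{-30},1/N)$. This is $o(1)$ because $ND=n$. If $N<j_*^{30}$, then $M<j$. Otherwise $N\to\infty$, and Lemma~\ref{l:layup} applies with $\gamma=j_*$ and $T=2j_*$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:3}]
If $D\le n^{1/3}$ or $t\ge D^{3/2}$, the error in Theorem~\ref{t:1} is $o(b-t)$ by Lemma~\ref{l:asym}, and both bounds follow. Otherwise, in the notation of that lemma, $\ell\ge(\ln n)/13$ and $\bar x\ge c\ln n/\ln\ln n$. In particular $\Lambda(1)=o(\bar x)$.

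Fix $\delta>0$ and let $\beta_u=uh+(1+\delta)\bar x$. Then $\Phi(u)=\sum_ie^{\lambda(X_i^\circ(u)-\beta_u)}$ is a submartingale with $\E\Phi(r)\le ne^{-(1+\delta)\ell}$. By Doob's inequality, with probability $1-o(1)$,
$$\Phi(u)\le N\sqrt\tau\,n^{-\delta/14}\quad\text{for all }u\le r.$$
If $t\le\ln^6n$, this gives $U_{\lceil\beta_r\rceil}(r)\le Nn^{-\delta/15}$. Either this bound is below $1$, or Lemma~\ref{l:layup} applies with $\gamma=1$ and $T=t$. If $t>\ln^6n$, then $W_j(u)\le\Phi(u)/\lambda\le CN\tau n^{-\delta/14}$ for $j\ge\beta_u$, and Lemma~\ref{l:esc} applies with $A=\sqrt t/\ln n$. In each case $M\le\beta_r+o(\bar x)$.
\end{proof}

\section{Lower Bound on the Maximum Load}\label{s:lo}
\subsection{Lower Bound on the Number of Balls near the Ceiling}
\begin{theorem}\label{t:lo}
Let $y=a$, or let $y$ be an integer in $[a,D]$. For each $u$, with probability $1-O(n^{-3})$, we have $W_{b_u-y-C}(u)\ge cNy^2$.
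\end{theorem}
\begin{proof}
For $D<D_0$, use $W_j(u)\ge n(t_u-j)$. Let $D\ge D_0$ and $u\le R$, and take $\kappa_j(u)=\one[j<b_u]$. Induction using (P2) and $W\ge0$ gives $W\ge V+Z$. Lemma~\ref{l:b}(ii) gives
$$V_{b_u-y}(u)\ge n\sum_{l=0}^{y-1}(1-e^{-\eps l/16})\ge cNy^2.$$
Lemmas~\ref{l:noise} and~\ref{l:prof}(i) give $|Z_{b_u-y}(u)|\le3\omega y=o(Ny^2)$. For $u>R$, use (P1) and $b_u=b_R+t_{u-R}+O(1)$.
\end{proof}

\subsection{Lower Bound on the Height of the Tail}
\begin{lemma}\label{l:laylo}
Let $0<x_0\le1$, $\gamma\ge1$ and $\lfloor N/(s\gamma)\rfloor\le q\le r$. Given any state with $U_j(r-q)\ge x_0N$, we have $M\ge j+\Lambda(\gamma)-C(x_0)$ with probability $1-O(1/\max(N,\gamma))$.
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:1}--\ref{t:3}]
For Theorem~\ref{t:1} with $D>\sqrt n/\ln^6n$, Theorem~\ref{t:lo} suffices, since the error term absorbs both $a$ and $\Lambda$. Otherwise $a=O(1)$. Let $q=\lfloor r/b\rfloor$ and $u=r-q$, so that $b_u\ge b-2$. Theorem~\ref{t:lo} gives $W_{b-C}(u)\ge cN$. Corollary~\ref{c:up} gives $W_{b+C'}(u)\le cN/2$ for a large constant $C'$. Hence $U_{b-C}(u)=\Omega(N)$. Lemma~\ref{l:laylo} applies with $\gamma=b/t$, because $r/b=n/(k\gamma)\ge N/(s\gamma)$.

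For Theorem~\ref{t:2} with $D$ large, let $q=\lfloor N/(sj_*)\rfloor\le r/j_*$ and $j=j_*-3$. Then $\Pr(S_{r-q}=j)\ge ct^j/j!\ge cj_*^2/D$. By (P5) and Chebyshev's inequality, $U_j(r-q)\ge cj_*^2N-N\tau\ge N$ with probability $1-o(1)$. Apply Lemma~\ref{l:laylo} with $\gamma=j_*$.

For Theorem~\ref{t:3}, only the case $D>n^{1/3}$, $t<D^{3/2}$ remains. By \eqref{e:tail} and Chebyshev's inequality, with probability $1-o(1)$ at least $N\sqrt\tau$ bins have $X_i^\circ(r)\ge\tau+(1-\delta)\bar x$. Withdrawing $rs=N\tau$ balls cannot lower all of them by $\delta\bar x$, since $\bar x/\sqrt\tau\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:4}}
{\bf Part (i).} Take $r=\lceil4nD^2\ln D/k\rceil\le R$. We prove the bound with $199w$ in place of $100w$. Larger $r$ then follows from (P1) and Lemmas~\ref{l:b}(i) and~\ref{l:stop}.

Use the weights of Lemma~\ref{l:stop} with $x=400w$, and let $j=\lceil t+g+200w\rceil$. Induction using \eqref{e:max} gives $W\ge\hat V+Z^+$. Since $ge^{z/g-1}\ge z$, that lemma gives $\hat V_j(r)\ge-CNw^2\ge-C\sqrt n\,w/\ln^3n$. Put $\Xi=Z_j^+(r)$. It has mean zero, and $\E\Xi^4\le Cn^2w^4\ln^4n$ by Lemma~\ref{l:noise}. We show below that
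\begin{equation}\label{e:var}
\E\Xi^2\ge cnw^2.
\end{equation}
H\"older's inequality gives $2\E\Xi_+=\E|\Xi|\ge(\E\Xi^2)^{3/2}(\E\Xi^4)^{-1/2}$. By the Paley--Zygmund inequality, $\Xi\ge c\sqrt n\,w/\ln^2n$ with probability at least $c/\ln^4n$. On this event $W_j(r)>0$, as required.

To prove \eqref{e:var}, let $y_i=t_{r-i}+g+400w-(j-S_i)$ and
$$\pi_i(l)=\Pr(y_0,\dots,y_i>0,\ j-S_i=l).$$
Then $\Xi$ is the sum over $i<r$ of the martingale differences $\sum_l\pi_i(l)\xi_l^+(u)$, where $u=r-i-1$. Fix $i$ with $2D^2\le ih\le3D^2$. Then $b_u=t_u+g+O(1)$. Let $I=(b_u-D/4,\,b_u-D/40]$.

First, $\pi_i(I)\ge cw/D$. Indeed, let $\zeta$ be the exit time of the walk $y$ from $(0,D/10)$, and let $p$ be the probability of exit at the top. By \eqref{e:ratio}, the overshoot there has bounded conditional mean. So
$$y_0+\eps h\E\zeta=\E y_\zeta\le(D/10+C)p.$$
Thus $p\ge w/D$ and $\Pr(h\zeta>2D^2)\le p/4$. With probability at least $p/2$, the walk therefore exits into $[0.1D,0.11D]$ by step $i$. Its drift is $\eps h$ and its variance is $(1+o(1))h$ per step. By the invariance principle, with probability at least $c$ it stays within $D/20$ of its exit point for $3D^2/h$ further steps. In that case $j-S_i\in I$.

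Second, with probability at least $1/2$, there are $cn$ bins with load at least $b_u-D/40$ and $cn$ bins with load at most $b_u-D/4$. The first claim follows from Theorem~\ref{t:lo} with $y=\lfloor D/50\rfloor$ and Corollary~\ref{c:up}. For the second, suppose only a fraction $\delta\le1/10$ of the bins is that low. Their total deficit below $t_u$ is at least $nD/5$, so $\Gamma(u)\ge\delta n\cosh(c/\delta)$. But $\Gamma(u)\le10n$ with probability at least $4/5$.

Fix such a state. If the first sample of the next round is a bin of load $x$, the conditional mean of $\sum_l\pi_i(l)\xi_l^+(u)$ is a constant plus $\E\pi_i((-\infty,x+Y'])$, where $Y'\sim\mathrm{Bin}(d-1,1/n)$. This differs by at least $\pi_i(I)/4$ between the two sets of bins. The variance of a function of independent samples is at least the sum of the variances of its conditional means given single samples. So this round contributes at least $cdw^2/D^2$. Summing over the $\Theta(D^2/h)$ values of $i$ proves \eqref{e:var}.

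\medskip\noindent{\bf Part (ii).} Let $\delta=\ln^{-10}n$. Suppose that for all large $u$ there is $x_u$ with $\Pr(|M(u)-x_u|>w)<\delta$. By (i), $x_u\ge b_u+99w$. By (P1), $x_{u+q}\ge x_u+t_q-2w-1$.

We claim that $U_{M(u)-40w}(u)\le N\ln^2n$ has probability at most $3\delta$. Condition on such a state. Let $A=C\sqrt w\ln n$, $q=\lceil10Aw/h\rceil$ and $\beta_i=M(u)+ih(1-2/A)$. Since $w/A\ge\ln^2n$, Chernoff's bound shows that, with probability $1-O(n^{-3})$, no bin is sampled more than $ih+w$ times in the next $i$ rounds, for any $i\le q$. Then $W_j(u+i)\le22wN\ln^2n\le c_0NA^2$ for $j\ge\beta_i$. Lemma~\ref{l:esc} gives
$$M(u+q)\le\beta_q+14A\ln n\le M(u)+t_q-19w.$$
This is impossible if $M(u)$ and $M(u+q)$ are within $w$ of $x_u$ and $x_{u+q}$, which proves the claim.

So $U_{b_u+58w}(u)\ge N\ln^2n$ with probability at least $1-4\delta$. Also, by Theorem~\ref{t:lo} and Corollary~\ref{c:up}, $U_{b_u-a-C}(u)\ge cNa/\ln n\ge N\ln^2n$ with probability $1-O(n^{-3})$. Whenever $U_j(u)\ge N\ln^2n$, all balls withdrawn in the next round have height above $j$, except with probability $O(n^{-3})$. Let $\bar H$ be their average height. We have $\delta a=o(w)$. By Lemma~\ref{l:cosh} and Cauchy--Schwarz, events of probability $O(n^{-3})$ lower $\E(\bar H-b_u)$ by $o(1)$. Hence $\E\bar H\ge t_u+D/2+50w$.

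Throwing the $d$ balls raises $\sum_iX_i^2$ by at most $2dt_u+d+d^2/n$ in expectation. Withdrawing a ball of height $l$ lowers it by $2l-1$. So the expected change of $\sum_i(X_i(u)-t_u)^2$ in one round is at most
$$d+3s-2s(\E\bar H-t_u)\le-1$$
for all large $u$. This is impossible for a nonnegative quantity. \qed

\section{Proof of Lemmas}\label{s:lem}
\subsection{Proof of Lemma~\ref{l:cosh}}
By convexity, withdrawing the highest balls minimizes $\Gamma(u+1)$ among all ways of withdrawing $s$ new balls. So we may instead pair up the first $2s$ samples and withdraw from each pair the one whose bin had the larger load at the start of the round.

Let $z_i=\alpha(X_i-t_u)$, and let $\alpha\delta_i$ be its change. Since $|\delta_i|$ is dominated by $Y+h$, we have $\E_u\delta_i^2e^{|\delta_i|}\le Ch$. Let $z,z'$ be independent uniform elements of $(z_i)$. Taylor's formula gives
$$\E_u\Gamma(u+1)\le\Gamma-\tfrac12s\alpha\,\E|\sinh z-\sinh z'|+C\alpha^2h\Gamma.$$
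Let $\mu$ be a median of $z$. To bound the expectation on the right we may assume $\mu\ge0$, by symmetry. As $\E z=0$, we have $\E(-z)_+\ge\mu/2$, while $\Pr(z<0)\le1/2$. Jensen's inequality gives $\E|\sinh z-\sinh\mu|\ge\E\sinh(-z)_+\ge\frac12\sinh\mu$. Therefore
$$\Gamma/n-1\le\E|\sinh z|\le3\E|\sinh z-\sinh\mu|\le3\E|\sinh z-\sinh z'|.$$
Take $\alpha=\eps/(12C)$. The remaining claims follow by induction and Markov's inequality.

\subsection{Proof of Lemma~\ref{l:b}}
We use the following \emph{truncation principle}. Let $f_x(u)\ge0$ be a function of real $x$ that decreases on $(-\infty,\beta_u]$ and vanishes at $\beta_u$. Suppose $Pf_x(u)-s\le f_x(u+1)$ for $x\le\beta_{u+1}$. Then $f_x(u)\one[x\le\beta_u]$ satisfies this inequality for all $x$, because it is nonincreasing and at most $f$. If it dominates $V$ at $u=0$, it does so always, and $b_u\le\beta_u+1$.

{\bf Part (i).} Induction gives $V_j(q)\ge n(t_q-j)_+\ge V_{j-\lfloor t_q\rfloor}(0)$. Since \eqref{e:V} is monotone, both lower bounds follow. For the upper bound, truncate $n(t_u-x+ge^{(x-t_u)/g-1})$ at $\beta_u=t_u+g$, where $g=D/2$. The required inequality is $\phi(2/D)\le1$, which follows from \eqref{e:phi}.

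{\bf Part (ii).} The sequence $V(u)$ is convex, equals $n(t_u-j)$ for $j\le0$, and vanishes for $j\ge b_u$. Its second differences divided by $n$ define the law of $\chi_u$. We show by induction that
\begin{equation}\label{e:haz}
\Pr(\chi_u=j)\ge\tfrac\eps{15}\Pr(\chi_u<j)\qquad(j<b_u),
\end{equation}
which implies the claim. Let $\chi=\chi_u+Y$, with independent summands. For $j<b_{u+1}$, \eqref{e:V} gives $\Pr(\chi_{u+1}<j)=\Pr(\chi<j)$ and $\Pr(\chi_{u+1}=j)\ge\Pr(\chi=j)$. For $j<b_u$, the variable $\chi$ inherits \eqref{e:haz} by averaging. For $b_u\le j<b_{u+1}$, \eqref{e:ratio} gives
$$s<n\sum_{l\ge1}l\Pr(\chi=j+l)\le2e^2nh\Pr(\chi=j),$$
so $\Pr(\chi=j)\ge\eps/15$.

{\bf Part (iii).} The first claim follows from $V(u+1)\ge PV(u)-s$. For the second, put
$$B=\frac N{e^\lambda-1-\lambda},\qquad E=2(B+n/\lambda)e^{uh(e^\lambda-1)-\lambda x},\qquad f_x(u)=E-B-B\ln(E/B).$$
Then $f\ge0$ and $Pf(u)\le f(u+1)+Bh(e^\lambda-1-\lambda)=f(u+1)+s$. For $x\le0$ we have $f_x(0)\ge E/2-B\ge-nx$. Truncate at the point where $E=B$.

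{\bf Part (iv).} We first show that $b_u$ is nearly concave:
\begin{equation}\label{e:conc}
b_{u'+q}-b_{u'}\le b_{u+q}-b_u+1\qquad(u'\ge u).
\end{equation}
This is a variation-diminishing argument; see \cite{Karlin} for the method. Let $l$ be the right side and $\Delta_j(i)=V_{j+l}(i+q)-V_j(i)$. The sequence $\Delta(0)$ is nondecreasing for $j\le0$ and nonnegative for $j\ge0$. So it is nonpositive to the left of some threshold, possibly infinite, and nonnegative from there on. This pattern survives the map $\Delta_j\mapsto(1-\frac1n)\Delta_j+\frac1n\Delta_{j-1}$, whose $d$th power is $P$. Since $(\cdot-s)_+$ is monotone, every $\Delta(i)$ has the pattern. Now $\Delta_{b_u-1}(u)<0$, and $\Delta_j(u)=0$ for $j\ge b_u$. Hence $\Delta(u)\le0$, and so $\Delta(u')\le0$. This proves \eqref{e:conc}.

If $q=\lfloor r/b\rfloor\ge1$, the ceiling rises by at most $1$ in one of the first $b$ blocks of $q$ rounds. So $b-b_{r-q}\le2$ by \eqref{e:conc}.

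The lower bound follows from (i) if $b/t$ is bounded. Otherwise $D\ge2$ and $\lambda=\ln(b/\tau)$ is large, and (iii) gives $\ln D\ge0.9b\lambda$. Let $L=\lceil e^{\lambda/2}\rceil$ and $i=\lceil3b/2\rceil$. Then
$$\Pr(S_{Lr}=i)\ge(L\tau/i)^ie^{-2L\tau}\ge e^{-0.8b\lambda}>\eps L\tau.$$
By (iii), $b_{Lr}\ge3b/2$. For $q\ge1$, cover $[r,Lr]$ by at most $2Lr/q$ blocks of length $q$. By \eqref{e:conc}, $b-b_{r-q}+1\ge bq/(4Lr)\ge c\sqrt{b/t}\,t_q$.

\subsection{Proof of Lemma~\ref{l:stop}}
For small $\lambda$ we have $\ln\phi(\lambda)\ge h(-\lambda\eps+\lambda^2/2-\lambda^3/6-\lambda^2/n)$. Since $1/n\le\eps$, some $\lambda=2\eps+C\eps^2$ has $\phi(\lambda)\ge1$. Set $g=1/\lambda$.

Let $z_i=j-S_i-t_{u-i}$, and let $\zeta$ be the first $i$ with $z_i\ge g+x$. Up to time $\min(\zeta,u)$, the quantity $\hat V_{j-S_i}(u-i)/n+z_i$ is a martingale. Thus
$$\hat V_j(u)/n+z\ge\E[z_\zeta;\zeta\le u].$$
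Upward steps are at most $1$, so $0\le\lambda z_\zeta-1\le\lambda(x+1)$. The inequality $1+y\ge(1-y^2)e^y$ gives $z_\zeta\ge(1-\lambda^2(x+1)^2)ge^{\lambda z_\zeta-1}$. Since $e^{\lambda z_i}$ is a submartingale,
$$\E[e^{\lambda z_\zeta-1};\zeta\le u]\ge e^{\lambda z-1}-\E[e^{\lambda z_u-1};\zeta>u].$$
On $\zeta>u$ we have $e^{\lambda z_u-1}\le3e^{\eps(z_u-z)}$, and $\E e^{\eps(z_u-z)}=\phi(\eps)^u\le e^{-t_u/(2D^2)}$. This proves the first claim.

Finally $V\ge\hat V$ by induction. Take $x=0$ and $z=g-y$ with $0<y\le g$. Then
$$V_j(u)/n\ge g\big(\lambda^2y^2/3-\lambda^2-3e^{-t_u/(2D^2)}\big),$$
which is positive if $y\ge2+3ge^{-t_u/(4D^2)}$. For $y>g$ we have $j<t_u$, so again $V_j(u)>0$.

\subsection{Proof of Lemma~\ref{l:asym}}
Let $t=o(D^2)$, so that $\ell\to\infty$ and $\tau-t=\eps\tau=o(\sqrt\tau)$. The equation for $\bar x$ is $J(\bar x)=\ell$, where $J(x)=\int_0^x\ln(1+y/\tau)\,dy$. This gives the stated inequalities for $\bar x$. Convexity of $J$, its homogeneity in $(x,\tau)$, and $\tau\sim t$ give $\bar x\sim x_*$.

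Since $\bar x^2/\tau=O(\ln^2n)$, Stirling's formula gives $\Pr(S_r=i)\ge ci^{-1/2}e^{-J(i-\tau)}$ for $\tau\le i\le\tau+\bar x$. Sum over $(1-\delta)\bar x\le i-\tau\le(1-\delta/2)\bar x$, where $J\le(1-\delta/2)\ell$. As $ne^{-\ell}=N\sqrt\tau$, this proves \eqref{e:tail}. The two parts of Lemma~\ref{l:b}(iii) now give
$$\tau+(1-2\delta)\bar x\le b\le\tau+\bar x+1+\lambda^{-1}\ln(C\ell)=\tau+(1+o(1))\bar x.$$

If $t=\Omega(D^2)$, then $b-t\ge b_u-t_u-1\ge\sqrt{t_u}$ for any choice of $1\le t_u=o(D^2)$. This excludes $b-t=o(D)$ along any subsequence. The upper bound is Lemma~\ref{l:b}(i).

\subsection{Proof of Lemma~\ref{l:bar}}
The hypothesis gives $\psi(y+x)-\psi(y)\le\psi'(y)A(e^{x/A}-1)$ for all real $x,y$. Apply this at $y+v$ with $x=Y-v$. By \eqref{e:mgf}, $\cL\psi(y)\le4h\psi'(y+v)/A\le5h\psi'(y)/A$.

For $y\ge0$ we have $\cL\varphi_{A',\mu}(y)=-\mu^{-1}e^{-\mu(y+v)}(\E e^{-\mu(Y-v)}-1)$. Use $e^{-x}\ge1-x+\frac13\min(x^2,1)$. The values $Y=0,1$ show that $\E\min((Y-v)^2,1)\ge ch$. So the last factor is at least $c\mu^2h-2\mu\eps h$, which proves the claim.

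\subsection{Proof of Lemma~\ref{l:noise}}
Unrolling the recursion gives $Z_j(u)=\sum_{i<u}\sum_l\pi_i(l)\xi_l(u-i-1)$. The weights are deterministic and nonnegative, with
$$p_i:=\sum_l\pi_i(l)=\E\prod_{i'=0}^i\kappa_{j-S_{i'}}(u-i').$$
The $i$th term is a martingale difference. By (P1), it has differences at most $p_i$ in each of $d$ ranks. Hence $\E e^{\lambda Z_j(u)}\le\exp(\lambda^2d\sum_ip_i^2/8)$, and likewise for $Z^+$.

Let $y_0=\beta_u-j$ and $y_i=y_0+S_i-iv$. Kill this walk with probability $h/A^2$ at each visit to $(-\infty,0)$, and let $\zeta$ be its lifetime. Then $p_i\le\Pr(\zeta>i)$. We claim that for $i\ge1$,
\begin{equation}\label{e:surv}
p_i\le C\mu(A+(y_0)_+),\qquad\text{where }\mu=\max(C\eps,(ih)^{-1/2}).
\end{equation}
We may assume $\mu\le1/A$. Let $f(y)=\varphi_{A,\mu}(y+v)+6A$, with value $0$ after death. Its supremum is $f_\infty=7A+1/\mu\le8/\mu$. By Lemma~\ref{l:bar}, the expected change of $f$ in one step is at most $5h/A-6h/A$ if $y<0$, and at most $-c\mu he^{-\mu y}$ if $y\ge0$. In both cases it is at most $-c\mu^2h(f_\infty-f(y))$. So $(1+c\mu^2h)^{-l}(1-f(y_l)/f_\infty)$ is a bounded submartingale until time $\zeta$, and
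$$\E\big[1-(1+c\mu^2h)^{-\zeta}\big]\le f(y_0)/f_\infty\le\mu(8A+(y_0)_+).$$
Since $\mu^2hi\ge1$, \eqref{e:surv} follows. Summing gives
$$d\sum_ip_i^2\le Cn(A+(y_0)_+)^2(\ln n+\eps^2Rh),$$
which is the first claim. For the second, take a union bound: $Z_j(u)$ vanishes outside a deterministic range of $n^5$ values of $j$.

\subsection{Proof of Lemma~\ref{l:esc}}
Let $\Phi(u)=\sum_je^{(j-\beta_u)/A}W_j(u)$ and $\Psi=\sum_je^{(j-\beta_u)/A}\min(U_j(u),N)$. By (P2) and \eqref{e:mgf},
$$\E_u\Phi(u+1)\le(1+4h/A^2)\Phi(u)-h\Psi/4.$$
Suppose $W_j(u)\le c_0NA^2$ for $j\ge\beta_u$, and split $\Phi$ into three parts. The levels $j<\beta_u$ contribute at most $Cn^4$. The other levels with $U_j\ge N$ contribute at most $c_0A^2\Psi$. The levels with $U_j<N$ contribute at most $A\Psi$, as one sees by writing $W_j=\sum_{l>j}U_l$ and exchanging the sums. So for $c_0$ small and $A$ large, $\E_u\Phi(u+1)\le\Phi(u)+Cn^4$.

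Stop at the first round where the supposition fails. Since $\Phi(0)\le Cn^4$, the stopped potential has mean $O(n^7)$ for $u\le n^3$. With probability $1-O(n^{-3})$ it stays below $n^{13}$ throughout. Finally, $\Phi(u)\ge e^{(M(u)-1-\beta_u)/A}$.

\subsection{Proof of Lemma~\ref{l:prof}}
For (i), take $\beta_u=\max_{u'\le u}(b_{u'}+t_{u-u'})$ and $Q_u=\beta_u-\chi_u$, and use Lemma~\ref{l:b}(i),(ii).

For (ii), let $g_1=D/2$, $g_2=12K$ and $p_u=\frac12(1-\frac{\eps h}{4g_2})^u$. Let $Q_u$ be exponential with mean $g_2$ with probability $p_u$, and exponential with mean $g_1$ otherwise. Put $\beta_u=\bar t+t_u+\E Q_u$. Then $v\le\beta_{u+1}-\beta_u\le k/n$. For large $C_0$ we have $p_Rg_2\le1$, which bounds $\beta_R$.

If $|j-\bar t|\ge K$, then $W_j=n(\bar t-j)_+\le F_j(0)$ by Jensen's inequality. Otherwise $W_j\le2Kn\le\frac n2(\beta_0-g_1-j)\le F_j(0)$.

For real $x$ and $z=\beta_u-x$, the function $F_x(u)$ is the truncation at $\beta_u$ of the nonnegative function
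$$n\big[\bar t+t_u-x+(1-p_u)g_1e^{-z/g_1}+p_ug_2e^{-z/g_2}\big].$$
Applying $P$ and subtracting $s$ replaces $t_u$ by $t_{u+1}$ and $e^{-z/g_i}$ by $\phi(1/g_i)e^{-(z+k/n)/g_i}$. By \eqref{e:phi}, $\phi(1/g_1)\le1$ and $\phi(1/g_2)\le1-\eps h/(2g_2)$. Since $\beta_{u+1}-x\le z+k/n$, we obtain
$$e_x(u)\le s-\tfrac s8p_ue^{-z/g_2}\qquad(x\le\beta_{u+1}).$$
The truncation principle gives (b).

For (c), $\rho=(1-p_u)e^{-z/D}+p_ue^{-z/(2g_2)}\le(1+e^{-z/D})/2$. If $z\le D$, this is at most $e^{-z/(4D)}$. If $z>D$, then $\rho\le0.7$, and $\rho$ is at most twice its larger term. So either $\rho\le2e^{-z/D}\le e^{-z/(4D)}$, or $\rho^2\le2p_ue^{-z/g_2}$. In the latter case $e_j\le s(1-\rho^2/16)$.

\subsection{Proof of Lemma~\ref{l:layup}}
We may assume that $N$ is large. Let $x\le1/(2e)$ and $B=B_u(xN)$. Using $\binom d{s+1}\le\frac k{s+1}(eD)^s$,
$$\E e^{(B-s)_+}-1\le\sum_{i\ge1}e^i\binom d{s+i}\Big(\frac xD\Big)^{s+i}\le N\frac kn(ex)^{s+1},$$
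since consecutive terms have ratio at most $1/2$. By (P4), on $\mathcal E(j,x)$ we have
$$U_{j+1}(u)\le W_j(u)\le\Theta_u:=\sum_{1\le u'\le u}\big(B_{u'}(xN(1+\theta_{u'})^{-2})-s\big)_+.$$
The summands are independent. Let $\gamma'=\min(\gamma,N)$. Since $k/n\le s/N$,
\begin{equation}\label{e:theta}
\ln\E e^{\Theta_u}\le N\Big(\frac kn+\frac1\gamma\Big)\frac{(ex)^{s+1}}{(1+\theta_u)^2}\le\frac{N(2ex)^{s+1}}{\gamma'(1+\theta_u)^2}.
\end{equation}
So $\Theta_u$ exceeds the right side by $N^{1/10}$ with probability at most $e^{-N^{1/10}}$. As $n/k\le2N$, at most $1+2NT$ rounds have $\theta_u\le T$. Outside an event of probability $O(N^{-2})$, the event $\mathcal E(j,x)$ therefore implies $\mathcal E(j+1,x')$, where
$$x'=\max\big\{(4ex)^{s+1}/\gamma',\ 8N^{-4/5}\big\}.$$
Start from $x_0=\eta=1/(32e^2)$. Until the second term takes over, $(4e)^2x_i\le(2\gamma')^{-(s+1)^{i-1}}$ for $i\ge1$. So we reach $x=8N^{-4/5}$ within $\Lambda(\gamma)+O(1)$ levels. At that level \eqref{e:theta} gives $\E\Theta_r=O(N^{-3/5})$, and Markov's inequality finishes the proof.

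\subsection{Proof of Lemma~\ref{l:laylo}}
If $N<2s\gamma$, then $\Lambda(\gamma)=O(1)$ and there is nothing to prove. Otherwise $q\ge N/(2s\gamma)$. Put
$$x_i=\frac{(x_{i-1}/32)^{s+1}}{2^{i+3}\gamma}.$$
Run consecutive phases $i=1,2,\dots$ of $\lfloor q2^{-i}\rfloor$ rounds, as long as $x_i\ge N^{-1/2}$. This condition implies $q2^{-i}\ge1$.

Suppose $U_{j+i-1}\ge x_{i-1}N$ when phase $i$ starts. While $U_{j+i}<x_iN$, at least $x_{i-1}N/2$ bins have load exactly $j+i-1$. If $s+1$ samples of a round hit these bins, a ball of height $j+i$ is kept, and $U_{j+i}$ increases. Form $s+1$ disjoint groups of at least $D/4$ samples each. Every group contains a hit with probability at least $x_{i-1}/16$. So each round succeeds with conditional probability at least $(x_{i-1}/16)^{s+1}$.

This probability times the length of the phase is at least $2x_iN$. By Chernoff's bound, the phase ends with $U_{j+i}\ge x_iN$, except with probability $e^{-\sqrt N/4}$. Finally $\ln(1/x_i)\le C(x_0)(s+1)^i\ln2\gamma$, so there are at least $\Lambda(\gamma)-C(x_0)$ phases, and at most $O(\ln N)$.

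\section{Conclusion and Future Work}\label{s:con}
The maximum load of $(k,d)$-choice is the sum of a deterministic ceiling and the length of a doubly exponential tail. The distance from the average load to the ceiling grows until $m$ is of order $nD^2$, and then settles at $d/(2(d-k))$.

Three questions remain. The logarithmic factors in Theorems~\ref{t:1} and~\ref{t:4} do not match. Theorem~\ref{t:4} gives deviations only with inverse polylogarithmic probability; we expect, but have not proved, Gaussian fluctuations of order $D/\sqrt n$ in the long run. Finally, for $D>\sqrt n$ we have an additive constant when $m\le2n$, and we do not know how large $m$ can be before this fails.

\end{document}
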